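# Bound states and photoluminescence lines of negatively charged magnetoexcitons in the high-field limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The negatively charged exciton ($X^-$) in a strong perpendicular field is treated analytically, with all Landau levels retained. For every mass ratio, and every well profile fixed in units of the magnetic length, exactly two optically allowed bound families exist at sufficiently high field: one singlet and one triplet. No bound state can emit a shakeup line. Both binding energies vanish as $\exp(-C\sqrt B)$, and the two constants $C$ are obtained exactly. For an ideal two-dimensional layer the whole spectrum below threshold is classified. It contains one further family, the dark triplet, and nothing else.

## I. Introduction

Charged excitons dominate the photoluminescence (PL) of quantum wells at low electron density [1]. Chapman, Johnson and Nicopoulos [2] calculated their spectra with two electron and five hole Landau levels and a parabolic in-plane confinement. They found a singlet line below the exciton, a triplet line of zero angular momentum which crosses below the exciton as the field rises, and weak shakeup lines.

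Later work removed the confinement. Dzyubenko and Sivachenko [3] showed that magnetic translations group the states into degenerate families, labelled by an angular momentum $M$. Recombination from such a family can leave the electron only in Landau level $M$. Families with $M<0$ are therefore dark, those with $M=0$ are bright, and those with $M>0$ can give only shakeup lines.

Which families are bound has been studied numerically. In the lowest Landau level of an ideal layer only a dark triplet with $M=-1$ is found [3,4]. With Landau level mixing, Wójs, Quinn and Hawrylak [5] found three bound states in narrow wells: the singlet, the dark triplet and a bright triplet. Their bright binding energies saturate with field, and later calculations added a dark singlet in wider wells [6]. For the ideal layer, Aleksandrov, Kudlis and Shelykh [7] report two bound levels at 30 T. They stress that the second-order mixing energy does not decrease with $B$.

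A finite basis cannot exclude shallow states. This matters here because the hidden symmetry [8] places a bright singlet and a bright triplet exactly at threshold when mixing is neglected.

In this paper the high-field problem is solved without truncation. We first prove the numerical findings in the lowest Landau level (Sec. III). We then show that mixing acts on the two threshold states as a weak two-dimensional potential (Sec. IV), and that it is attractive for both spins (Sec. V). The mechanism behind the exponential law is the familiar one for shallow wells in two dimensions [9]. The state count and the exponents are, to our knowledge, new.

## II. Model

Lengths are measured in the magnetic length $l$ and energies in $e^2/\epsilon l$. Put $\sigma=m_h/m_e$ and $\kappa=l/a_e\propto B^{-1/2}$, where $a_e$ is the electron Bohr radius. Omitting Zeeman and zero-point energies,

$$\mathcal H=\kappa^{-1}T-U(r_{1h})-U(r_{2h})+U(r_{12}),\qquad T=n_1+n_2+n_h/\sigma ,\tag{1}$$

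where the $n$'s are Landau indices. The interaction and its form factor are

$$U(r)=\int\frac{\varrho(dz)}{\sqrt{r^2+z^2}},\qquad \tilde U(q)=\frac{2\pi F(q)}q,\qquad F(q)=\int e^{-q|z|}\varrho(dz).$$

The probability distribution $\varrho$ of the perpendicular separation is the same for all pairs and is fixed in units of $l$. This covers the ideal layer ($F=1$) and the rods of length $3l$ used in Ref. [2].

We write $\|\psi\|_p=\|(1+T)^{p/2}\psi\|$ and $A[\psi]=\langle\psi|A|\psi\rangle$ for any operator $A$. Each pair potential is form bounded by $C(1+T)$. For an electron and a hole, the inequality $1/r\le C|p|$ [10] improves this to $C(1+T)^{1/2}$. Constants $C$ depend only on $\sigma$ and $\varrho$.

Split each position into a guiding centre and a cyclotron coordinate, $\mathbf r=\mathbf R+\eta$. Set $x=\mathbf R_1-\mathbf R_h$ and $y=\mathbf R_2-\mathbf R_h$. The vector $\mathbf R_1+\mathbf R_2-\mathbf R_h$ commutes with $x$, $y$ and the $\eta$'s. It generates the degeneracy within a family and is dropped from now on (compare Ref. [3]).

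The components of $x$ commute, and $y$ is their conjugate momentum rotated by a right angle. A state is thus a function of $x\in\mathbb R^2$ with values in the cyclotron states $|n_1,n_2,n_h\rangle$. Electron exchange $P$ swaps $n_1$ and $n_2$, and acts on $x$ with the Fourier kernel $e^{ix\wedge x'}/2\pi$ for a suitable orientation. Upper signs will refer to singlets ($P=1$) and lower signs to triplets ($P=-1$).

Define the oscillator numbers $m,m'$ by $|x-y|^2=4m+2$ and $|x+y|^2=4m'+2$. Then $P$ acts on $x$ as $(-1)^m$, and

$$M=m'-m+n_1+n_2-n_h .$$

Let $\Lambda$ project on the lowest Landau level. Write $U$ as a superposition of Gaussians and average over the cyclotron motion. The electron-hole attraction becomes $W(|x|)$ and the electron repulsion becomes $V_m$, where

$$W(r)=W_0\langle e^{-sr^2}\rangle,\qquad V_m=W_0\langle w\,t^m\rangle,\qquad w=\frac1{1+2s},\quad t=\frac{1-2s}{1+2s}.\tag{2}$$

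Here $s=\frac12\sin^2\theta$, and $\langle\cdot\rangle$ is an average over $0<\theta<\pi/2$ with weight proportional to $\int e^{-z^2\tan^2\theta/2}\varrho(dz)$. Near the origin $W=W_0-cr^2+O(r^4)$ with $c=W_0\langle s\rangle$. For the ideal layer $\theta$ is uniform, $W_0=\sqrt{\pi/2}$ and $\langle s\rangle=1/4$.

A family is called *bound* if its energy lies below the exciton ground-state energy $E_X$, which is the threshold for $X^-\to X+e^-$. Spin multiplicities are not counted.

**Theorem.** *Fix $\varrho$ and $0<\sigma<\infty$. For all sufficiently small $\kappa$ the following hold.*

*(a) There is no bound family with $M>0$. With $M=0$ there is exactly one bound singlet and exactly one bound triplet.*

*(b) Their binding energies satisfy*

$$\ln\frac1{\Delta_\pm}=\frac{2c}{\kappa\lambda_\pm}\,[1+o(1)]\qquad(\kappa\to0),\tag{3}$$

*where $\lambda_+>\lambda_->0$ are given by Eq. (15).*

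*(c) For the ideal layer there is exactly one other bound family, a triplet with $M=-1$. Its binding energy is $\Delta_0+O(\kappa)$, where $\Delta_0>0$ is the lowest Landau level value.*

## III. Lowest Landau Level Spectrum

Measured from threshold, the projected Hamiltonian is

$$A=W_0-W(|x|)-W(|y|)+V_m .$$

At fixed $M$ put $\mu=|M|$. We use the normalized basis $|n\rangle$ with radial parts $r^\mu L_n^\mu(r^2)e^{-r^2/2}$, where $r=|x|$. In this basis $m=n$ for $M\ge0$ and $m=n+\mu$ for $M<0$. Fixing the spin fixes the parity of $n$. Since $W(|y|)=PW(|x|)P$, within one parity class

$$A_{nn'}=(W_0+V_m)\delta_{nn'}-2W_{nn'}.$$

Let $c_n^2=\binom{n+\mu}n$ and $p(n,n')=(c_{n'}/c_n)\langle n|e^{-sr^2}|n'\rangle$. The Laguerre generating function gives

$$\sum_{n'}p(n,n')\rho^{n'}=\frac{\tau^n}{[1+s(1-\rho)]^{\mu+1}},\qquad \tau=\frac{\rho+s(1-\rho)}{1+s(1-\rho)}.\tag{4}$$

All Taylor coefficients are positive, so $W_{nn'}>0$. We may therefore apply the Schur test with weights $c_nf(n)$, for any $f>0$. For $\phi$ supported on a set $I$ of indices of one parity, it gives

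$$A[\phi]\ge\sum_{n\in I}d_n|\phi_n|^2,\qquad \frac{d_n}{W_0}=1+\langle wt^m\rangle-\frac{2}{f(n)}\Big\langle\sum_{n'\in I}p(n,n')f(n')\Big\rangle.\tag{5}$$

### A. $M\ge0$, any profile

Take $f=1$ and let $I$ be a full parity class. Equation (4) at $\rho=\pm1$ gives $2\sum_Ip=1+t^nw^{\mu+1}$. Hence

$$d_n=W_0\langle wt^n(1-w^\mu)\rangle ,$$

which is positive for $M>0$. For $M=0$ it vanishes, and then

$$A[\phi]=\sum_{n,n'\in I}W_{nn'}|\phi_n-\phi_{n'}|^2 .\tag{6}$$

The only zero-energy solutions are the constant sequences. These are the non-normalizable hidden-symmetry states $(1\pm P)\delta(x)$.

### B. $M\le-2$, ideal layer

We now have $v_m\equiv\langle wt^m\rangle=2^{-1/2}4^{-m}\binom{2m}m$. Write $N=n+1$ and take $f(n)=\int_0^1\rho^n\nu(\rho)\,d\rho$. Changing variable from $\rho$ to $\tau$ in Eq. (4) gives

$$2\!\!\sum_{n'\equiv n\,(2)}\!\!p(n,n')f(n')=\Big[\int_{\tau_0}^1+(-1)^n\!\int_{-t}^{\tau_0}\Big]\tau^n(1-s+s\tau)^{\mu-1}\nu(|\rho|)\,d\tau .\tag{7}$$

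Here $\tau_0=s/(1+s)$ and $1-\rho=(1-\tau)/(1-s+s\tau)$.

Choose $\nu=1$, so that $f=1/N$, and put $k=\mu-1\ge1$. The right side of Eq. (7), divided by $f$, is at most

$$N\int_{-t}^1(1-s+s\tau)^k|\tau|^n\,d\tau .$$

The part $\tau>0$ equals $\mathbb E[N/(N+J)]$, where $J$ is binomial with parameters $(k,s)$. Let $J'$ be binomial with parameters $(k-1,s)$. By Jensen's inequality and $s\le\frac12$, this part falls short of 1 by

$$\mathbb E\frac J{N+J}=ks\,\mathbb E\frac1{N+1+J'}\ge\frac{2ks}{2N+k+1}.$$

The part $\tau<0$ is at most $(1-s)t^N\le wt^N[1+(1-t)/4]$. Since $m=N+k$, we obtain

$$\frac{d_n}{W_0}\ge\frac{k}{2(2N+k+1)}-(v_N-v_{N+k})-\frac{v_N-v_{N+1}}4 .$$

Next,

$$\frac{v_{N+k}}{v_N}=\prod_{j=1}^k\frac{2N+2j-1}{2N+2j}\ge\prod_{j=1}^k\frac{2N+j}{2N+j+1}=\frac{2N+1}{2N+k+1}.$$

Using also $v_{N+1}\ge v_{N+k}$ and $v_N\le v_1=2^{-3/2}$,

$$\frac{d_n}{W_0}\ge\Big(\frac12-\frac5{8\sqrt2}\Big)\frac k{2N+k+1}>0 .$$

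### C. $M=-1$, ideal layer

The state $n=0$ is a triplet, which we call $e_d$. It has

$$A[e_d]=W_0\big[1+v_1-2\langle(1+s)^{-2}\rangle\big]=W_0\Big[1+\frac1{2\sqrt2}-\frac{10}{3\sqrt6}\Big]<0 .$$

We show that $A$ is positive on the remaining states. Let $I$ consist of the odd $n$, or of the even $n\ge2$. Take $\nu=-\ln(1-\rho)$, so that $f=H_N/N$ with $H_N=\sum_{j\le N}1/j$. There are three ranges of $\tau$ in Eq. (7).

First let $J_0=\int_0^{\tau_0}\tau^n\nu(|\rho|)\,d\tau$. For odd $n$ this range contributes $-J_0$. For even $n$ it contributes $J_0$, but the term $2p(n,0)f(0)=2\tau_0^n/(1+s)^2$ must be removed. Returning to the variable $\rho$ shows that $J_0\le\tau_0^n/(1+s)^2$. In both cases the net contribution is at most $-J_0$. Since $\rho<0$ on this range,

$$-J_0\le-\int_0^{\tau_0}\tau^n\ln(1-\rho)\,d\tau .$$

Combining this with the range $\tau>\tau_0$, the total from $\tau>0$ is at most

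$$-\int_0^1\tau^n\ln(1-\rho)\,d\tau=f+\int_0^1\tau^n\ln[1-s(1-\tau)]\,d\tau\le f-\frac s{N(N+1)} .$$

For $\tau<0$ put $\tau=-t\tau'$. Then $1-|\rho|=(1-2s)(1-\tau')/(1-s-st\tau')$, so

$$\nu(|\rho|)\le-\ln(1-\tau')+\frac{s(1-t\tau')}{1-2s}.$$

This range contributes at most $t^Nf+swt^{N-1}(N+1-Nt)/[N(N+1)]$. Collecting terms, with $m=N\ge2$,

$$4(N+1)H_N\frac{d_n}{W_0}\ge1-4(N+1)H_N\langle2swt^N\rangle-2\langle2swt^{N-1}(N+1-Nt)\rangle .\tag{8}$$

We have $2s=(1-t)/(1+t)\le(1-t)(1-t/2)$. Also

$$\omega_N\equiv\langle wt^N(1-t)\rangle=\frac{v_N}{2(N+1)},\qquad \frac{\omega_{N+1}}{\omega_N}=\frac{N+1/2}{N+2}\ge\frac58 .$$

The first subtracted term in Eq. (8) is thus at most $\frac{11}8v_NH_N$. The sequence $v_NH_N$ decreases for $N\ge4$, where $H_N>2$. Its maximum is $v_3H_3=55/(96\sqrt2)$, so this term is below $0.56$.

The second subtracted term is at most

$$2[(N+1)\omega_{N-1}-N\omega_N]=\frac{(5N+2)\,v_{N-1}}{2N(N+1)}\le v_1<0.36 .$$

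Hence $d_n>0$. For the ideal layer, $A$ therefore has exactly one negative eigenvalue, $-\Delta_0$. Its published numerical value is $\Delta_0\approx0.043W_0$ [3].

### D. Stability near threshold

Let $\mathcal S$ be the span of the sectors $M\ge0$. For the ideal layer, let it instead be the whole orthogonal complement of $e_d$. To add Landau level mixing we need a quantitative form of positivity on $\mathcal S$.

Let $\chi$ be the indicator of the disc $|x|<1$. The Hilbert-Schmidt norm of $\chi P\chi$ is $\frac12$. Any $\phi$ with $P\phi=\pm\phi$ therefore has a unique decomposition

$$\phi=(1\pm P)g+\xi,\qquad g=(1\pm\chi P\chi)^{-1}\chi\phi ,\tag{9}$$

with $g$ supported in the disc, $\chi\xi=0$ and $\|g\|\le2\|\phi\|$. Define

$$\alpha=\int g\,d^2x,\qquad R^2=\int x^2|g|^2d^2x+\|\xi\|^2 .$$

Note that $\alpha=0$ in every sector with $M\ne0$. For each $\theta>0$, Cauchy-Schwarz gives $\int|x|^\theta|g|\le C_\theta R$.

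Put $\varepsilon_0(x)=W_0-W(|x|)$. The operator $e^{-iq\cdot y}$ translates $x$ by $\tilde q$, the vector $q$ rotated by a right angle. It follows that $A\delta_x=\varepsilon_0(x)\delta_x+a_x$, where

$$a_x(x+\tilde q)=\frac{F(q)}{2\pi q}\,e^{-q^2/2}(e^{iq\cdot x}-1).$$

The $L^1$ and $L^2$ norms of $a_x$ are $O(|x|)$, as is its supremum. Thus

$$A[\phi]=2\!\int\!\varepsilon_0|g|^2+2\!\iint\!\bar g(x')K_0(x',x)g(x)+4\,\mathrm{Re}\!\int\! g(x)\langle\xi|a_x\rangle+A[\xi].\tag{10}$$

The kernel $K_0=(1\pm P)a_x\pm\varepsilon_0(x)P\delta_x$ is $O(|x|)$. It is Hermitian, so $|K_0|\le C|x|^{1/2}|x'|^{1/2}$.

**Lemma.** *There is $c_0>0$ such that $A[\phi]\ge c_0R^2$ for all $\phi\in\mathcal S$ of definite spin.*

*Proof.* In terms of $(|x|g,\xi)$, the two middle terms of Eq. (10) are Hilbert-Schmidt forms.

In $A[\xi]$ we may replace $W$ by $\tilde W=(1-\chi)W\le W(1)<W_0$, because $\xi$ and $P\xi$ vanish on the disc. The product $\tilde W(x)^{1/2}\tilde W(y)^{1/2}$ is compact, as it is a decaying function of position times one of momentum. So $\tilde W(x)+\tilde W(y)\le W(1)$ up to a compact operator. Since $V_m\ge0$, we conclude that $A[\phi]\ge c_1R^2$ up to a compact form, with $c_1>0$.

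Suppose that $R_j=1$ and $A[\phi_j]\to0$. A subsequence of $(|x|g_j,\xi_j)$ converges weakly, and by the preceding bound its limit $(|x|g,\xi)$ is nonzero. The distributions $g_j-\alpha_j\delta$ converge to some $\tilde g$, which equals $g$ away from the origin.

Consider the Laguerre coefficients of $(1\pm P)\tilde g+\xi$. For $M\ne0$ they vanish, because $d_n>0$. For $M=0$ they are constant on the parity class, by Eq. (6). Hence $(1\pm P)g_*+\xi=0$, where $g_*=\tilde g-\beta\delta$ for some constant $\beta$.

Inside the disc $g_*=\mp Pg_*$, and the right side is smooth. So $g_*\in L^2$, and $\|\chi P\chi\|<1$ forces $g_*=0$. Then $g=\xi=0$, a contradiction. ∎

## IV. Landau Level Mixing

### A. Exciton channel

The exciton Hamiltonian at magnetic momentum $x$ is $\kappa^{-1}T-U(|x+\eta_1-\eta_h|)$. By the form bound, its ground energy is $E(x)=-W(|x|)+O(\kappa)$ uniformly in $x$.

A displacement of $\eta_1$ moves the $x$ dependence from $U$ into a term linear in $\eta_1$ plus a constant. After multiplication by $\kappa$, the operator is an analytic family in $(x,\kappa)$ with a simple isolated lowest eigenvalue at $\kappa=0$ [10]. So $E(x)$ is radial and jointly analytic for $|x|\le1$ and small $\kappa$. It follows that $E_X=E(0)=-W_0+O(\kappa)$, and on the disc

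$$\varepsilon(x)\equiv E(x)-E_X=\varepsilon_0(x)+O(\kappa x^2).$$

The displaced eigenvector is analytic in the norm $\|\cdot\|_1$. The eigenvalue equation and $U\le C(1+T)^{1/2}$ improve this to $\|\cdot\|_{3/2}$. Undoing the displacement, we write

$$u(x)=|0\rangle+\kappa u'(x),\qquad \langle0|u'\rangle=0,\qquad \|u'\|_{3/2}+\|\nabla_xu'\|_{1/2}\le C .$$

By rotational symmetry, $u(0)$ contains only states with $n_1=n_h$.

Put $\mathcal H'=\mathcal H-E_X$ and $\Phi_x=\delta_x\otimes u(x)\otimes|0\rangle_2$. Then $\mathcal H'\Phi_x=\varepsilon(x)\Phi_x+Y_x$. The value of $Y_x$ at the point $x+\tilde q$ is

$$Y_x(q)=\frac{F(q)}{2\pi q}\;e^{-iq\cdot\eta_2}|0\rangle_2\otimes\big(e^{iq\cdot(x+\eta_1)}-e^{iq\cdot\eta_h}\big)u(x).\tag{11}$$

Inserting $u=|0\rangle+\kappa u'$ gives $Y_x=Y^0_x+\kappa Y'_x$. The estimates below hold for each part separately.

The last factor in Eq. (11) has norm at most $C\min(q,1)$, and its first derivatives in $x$ and $q$ are at most $C(1+q)$. The coherent state has $\|\cdot\|_{-p}\le C(1+q)^{-p}$ for $0\le p\le2$, and its derivative has $\|\cdot\|_{-1}\le C$. Also $|F'|\le1/q$. Therefore

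$$\|Y_x(q)\|_{-p}\le C(1+q)^{-1-p},\qquad \|\nabla_{x,q}Y_x(q)\|_{-1}\le C/q .$$

Integrating over $q$ gives $\|Y_x\|_{-1}\le C$ and $\|Y_x-Y_0\|_{-1}\le C|x|^{1/2}$.

We also need the kernel

$$K(x',x)=\langle\Phi_{x'}|Y_x\rangle\pm\langle P\Phi_{x'}|\varepsilon(x)\Phi_x+Y_x\rangle=K_0+\kappa K' .$$

We claim that $K'$ is bounded, and that setting either argument to zero changes it by at most $C$ times the $1/3$ power of that argument. Consider its three parts in turn.

- The part containing $\varepsilon$ is Lipschitz.
- The other exchange part is an integral over $q$. Its integrand is $O((1+q)^{-5/2})$, with derivatives in $x,x'$ that are $O(1/q)$. A change of size $h$ in an argument alters it by at most $C\int\min(h/q,(1+q)^{-5/2})\,d^2q\le Ch^{1/3}$.
- In the direct part, expand the bracket of Eq. (11) to first order in $q$. The dipole matrix elements vanish at $x=x'=0$, so this part is $O(|x|+|x'|)$. Its derivatives are $O(1/|x-x'|)$. Use the first bound when $|x'|\le|x|^{1/2}$ and the second otherwise, and likewise with $x,x'$ interchanged.

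Consequently

$$K'(x',x)-K'(x',0)-K'(0,x)+K'(0,0)=O(|x|^{1/6}|x'|^{1/6}),$$

and

$$\iint\bar gK'g=K'(0,0)|\alpha|^2+O(R^2+R|\alpha|).$$

Finally, $K'(0,0)=K_1+O(\kappa)$ with $K_1$ independent of $\kappa$.

### B. Energy functional

Let $\psi$ be any finite-energy state of definite spin. Decompose $\phi=\Lambda\psi$ as in Eq. (9), and write

$$\psi=(1\pm P)\int g(x)\Phi_x\,d^2x+\xi+\zeta .$$

Then $\Lambda\zeta=0$. Put $z^2=T[\zeta]$ and $Y=Y^0_0$, noting that $\Lambda Y=0$. The estimates above give

$$\begin{aligned}\mathcal H'[\psi]={}&A[\phi]+2\kappa K_1|\alpha|^2+\kappa^{-1}z^2+4\,\mathrm{Re}\,\alpha\langle\zeta|Y\rangle\\&+O\big(\kappa R^2+\kappa R|\alpha|+\kappa^2|\alpha|^2+zR+\kappa z|\alpha|+z^2\big).\end{aligned}$$

We complete the square with $\zeta'=\zeta+\kappa\alpha T^{-1}(1\pm P)Y$ and $z'^2=T[\zeta']$. Since $z\le z'+C\kappa|\alpha|$, the result is

$$\mathcal H'[\psi]=A[\phi]+\frac{z'^2}\kappa-\frac{\kappa\lambda_\pm}\pi|\alpha|^2+O(\sqrt\kappa)\Big(R^2+\frac{z'^2}\kappa+\kappa|\alpha|^2\Big),\tag{12}$$

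where

$$\lambda_\pm=2\pi\big[\langle Y|T^{-1}(1\pm P)|Y\rangle-K_1\big].\tag{13}$$

The error in Eq. (12) is uniform in $M$. It is controlled by the same quantities as the leading terms, which is why exponentially small energies can be resolved.

## V. Binding Energies

### A. Coupling constants

Let $p_i=e^{-q^2/2}(q^2/2)^i/i!$ and define

$$X_i=\int_0^\infty Fp_i\,dq,\qquad S=\sum_{i\ge1}\frac{X_i^2}i,\qquad I_{ij}=\int_0^\infty F^2p_ip_j\frac{dq}q .\tag{14}$$

At $\kappa=0$ we have $u'(0)=T^{-1}(1-\Lambda)U|0\rangle$. Its component with $n_1=n_h=i$ has modulus $\sigma X_i/[(1+\sigma)i]$. In the $q$ integral for $\langle P\Phi_0|Y_0\rangle$, the only first-order term allowed by the Landau indices is $-\langle u'|U|0\rangle/2\pi$. Therefore

$$2\pi K_1=\mp\frac{\sigma S}{1+\sigma}.$$

The nonzero components of $Y$ are $|i,j,0\rangle$ and $|0,j,i\rangle$, with $i\ge1$ and $j\ge0$. Each has squared norm $I_{ij}/2\pi$. With $N=i+j$, the radial dependence is $r^{N-1}F(r)e^{-r^2/2}$. Let $h_N$ be the expectation value of the Hankel transform of order $N$ in this function, once normalized.

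Exchange has nonzero matrix elements in two cases.

- It connects $|i,j,0\rangle$ with $|j,i,0\rangle$ for $i,j\ge1$. The two amplitudes differ by $(-1)^N$. Here $m'-m=-N$, so $P$ acts on $x$ as $(-1)^N$ times the Hankel transform, and the signs cancel.
- It maps $|0,0,i\rangle$ to itself. Here $m'-m=i$, and $P$ is the Hankel transform.

Equation (13) becomes

$$\boxed{\;\lambda_\pm=\sum_{i\ge1,\,j\ge0}I_{ij}\Big[\frac1N+\frac\sigma{i+\sigma j}\Big]\pm\Big[\sum_{i,j\ge1}\frac{I_{ij}h_N}N+\sigma\sum_{i\ge1}\frac{I_{i0}h_i}i+\frac{\sigma S}{1+\sigma}\Big].\;}\tag{15}$$

Unitarity gives $h_N\le1$. Also $h_N>0$, since $F(r)/r$ is a positive superposition of Gaussians and the Hankel transform of $r^Ne^{-ar^2}$ is positive. Hence $\lambda_+>\lambda_-$.

### B. The triplet coupling is attractive

Write $I_{ij}=\binom Ni2^{-N}F_N/2N$. Here $F_N$ is the mean of $F^2$ when $q^2$ has a Gamma distribution of shape $N$. Since $F$ is nonincreasing, so is $F_N$.

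Drop the terms proportional to $1-h_N$ in $\lambda_-$. Applying Jensen's inequality to $\sigma/(i+\sigma j)$ at fixed $N$ gives

$$\frac{1+\sigma}\sigma\lambda_-\ge\sum_{i\ge1}\frac{I_{i0}}i+2\sum_{i,j\ge1}\frac{I_{ij}}N-S=\sum_Na_NF_N-S,\qquad a_N=\frac{2-3\cdot2^{-N}}{2N^2}.$$

Let $\bar X_i=\Gamma(i+\frac12)/(\sqrt2\,i!)$ be the value of $X_i$ for the ideal layer. Then $X_i/\bar X_i$ is the mean of $F$ when $q^2/2$ has a Gamma distribution of shape $i+\frac12$. Use Cauchy-Schwarz, and then lower the shape to $i$, which can only increase the mean of $F^2$. This gives $X_i^2\le2i\bar X_i^2\sum_jI_{ij}$, so

$$S\le\sum_Nb_NF_N,\qquad b_N=\frac1N\sum_{i=1}^N\binom Ni2^{-N}\bar X_i^2,\qquad \sum_Nb_N=\sum_i\frac{\bar X_i^2}i .$$

By summation by parts, it suffices to bound the partial sums $\Sigma_k=\sum_{N\le k}(a_N-b_N)$ below by a positive constant.

Log-convexity of $\Gamma$ gives $1/(2i+1)\le\bar X_i^2\le1/2i$. Also $\bar X_1^2=\pi/8$ and $\bar X_2^2=9\pi/128$. We find directly that $\Sigma_1=\frac14-\frac\pi{16}>0.05$ and $\Sigma_2>\Sigma_1$. Further,

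$$\Sigma_\infty\ge\Big(\frac{\pi^2}{24}+\frac34\ln^22\Big)-\Big[\frac\pi8+\frac{9\pi}{256}+\frac12\Big(\frac{\pi^2}6-\frac54\Big)\Big]>0.0708 .$$

Jensen's inequality gives $b_N\ge N^{-1}[(N+1)^{-1}-2^{-N}]$. Hence for $k\ge3$,

$$\Sigma_\infty-\Sigma_k\le\sum_{N\ge4}\Big[\frac1{N^2(N+1)}+\frac{2^{-N}}N\Big]=\frac{\pi^2}6+\ln2-\frac{41}{18}<0.0604 .$$

All $\Sigma_k$ thus exceed $0.01$, and $\lambda_-\ge0.01\,F_1\sigma/(1+\sigma)>0$.

### C. Existence and number of bound families

Take $g=1/(x^2+e^{-L})$ on the disc, with $\xi=\zeta'=0$. This state has $M=0$, and both $\alpha$ and $R^2$ equal $\pi L+O(1)$. Equations (10) and (12) give

$$\mathcal H'[\psi]=2\pi cL-\pi\kappa\lambda_\pm L^2+O(1+\kappa L)+O(\sqrt\kappa)(L+\kappa L^2).$$

Choose $L=(2c/\kappa\lambda_\pm)(1+C\sqrt\kappa)$ with $C$ large. Then $\mathcal H'[\psi]\le-1$, while $\|\psi\|^2=O(e^L)$. Both spins therefore have spectrum below threshold, at a depth of at least a constant times $e^{-L}$.

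Conversely, the Lemma and Eq. (12) show that $\mathcal H'[\psi]\ge0$ whenever $\Lambda\psi\in\mathcal S$ and $\alpha=0$, for small $\kappa$. Within the sectors $M\ge0$ this is a single linear condition on $\psi$. By the min-max principle, the spectrum below threshold consists of at most one eigenvalue for each spin. This proves (a).

For the ideal layer the same argument covers all $M$. It needs one condition for singlets and two for triplets, the second being $\langle e_d|\psi\rangle=0$. Since $\mathcal H'[e_d]=A[e_d]+O(\kappa)<0$, the second triplet exists and has $M=-1$.

The coupling of $\Lambda\psi$ to $(1-\Lambda)\psi$ is bounded by $C\kappa\|\Lambda\psi\|^2+T[\psi]/2\kappa$. So the lowest energy in this sector is $E_X-\Delta_0+O(\kappa)$. This proves (c).

### D. Sharpness of the exponent

Let $\psi$ be a bright eigenstate with binding energy $\Delta$. Put $\Theta=A[\phi]+\Delta\|\phi\|^2>0$. Equation (12) and the Lemma give

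$$(1-C\sqrt\kappa)\,\Theta\le\frac\kappa\pi(\lambda_\pm+C\sqrt\kappa)|\alpha|^2 .\tag{16}$$

Split $g$ at $|x|=\kappa$. In Eq. (10), the terms involving the inner part and either $K_0$ or $a_x$ are $O(\sqrt\kappa)R^2$. The terms not involving the inner part sum to a nonnegative quantity, by Eq. (6). Using the Lemma and $\|g\|\le2\|\phi\|$,

$$\int_{|x|<\kappa}\Big(2cx^2+\frac\Delta4\Big)|g|^2\le(1+C\sqrt\kappa)\,\Theta .$$

Applying Cauchy-Schwarz to the inner and outer parts of $\alpha$ separately,

$$\frac{|\alpha|}{\sqrt\Theta}\le(1+C\sqrt\kappa)\Big[\frac\pi{2c}\ln\Big(1+\frac{8c\kappa^2}\Delta\Big)\Big]^{1/2}+C\Big(\ln\frac1\kappa\Big)^{1/2}.$$

Substitution in Eq. (16) yields $\ln(1/\Delta)\ge(2c/\kappa\lambda_\pm)[1-o(1)]$. The trial state of Sec. V C gives the opposite inequality. This proves (b) and completes the proof of the Theorem. ∎

## VI. Photoluminescence and Shakeup Lines

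The selection rule of Ref. [3] turns the Theorem into a statement about the spectrum. Apart from Zeeman structure, bound charged excitons at high field have exactly two allowed PL lines. These lie $\Delta_+$ and $\Delta_-$ below the exciton line, and the singlet is the lower in energy. The singlet and $M=0$ triplet lines computed in Ref. [2] thus both remain bound when the confinement and the basis cutoff are removed, for any mass ratio.

The selection rule alone would permit a shakeup line from a family with $M=1$. Part (a) shows that no such family is bound at high field. Shakeup emission in this regime must come from states above threshold, or from effects outside Eq. (1) such as confinement, disorder or further carriers.

For the ideal layer $2c=\sqrt{\pi/8}$, and the ingredients of Eq. (15) are

$$F_N=1,\qquad X_i=\bar X_i,\qquad h_N=2N\bar X_N^2\;{}_2F_1(\tfrac12,\tfrac12;N+1;-1).$$

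With equal masses, for example, the series give $\lambda_+\approx1.84$ and $\lambda_-\approx0.29$. Then

$$\ln\frac1{\Delta_+}\simeq0.34\,\frac{a_e}l,\qquad \ln\frac1{\Delta_-}\simeq2.2\,\frac{a_e}l .$$

In physical units the second-order mixing energy is independent of $B$, as emphasized in Ref. [7]. However, it enters the bright binding energies only as a two-dimensional coupling constant. When electrons and holes share a profile fixed in units of $l$, these energies cannot saturate. Both lines eventually merge with the exciton line exponentially in $\sqrt B$, the triplet faster than the singlet.

## VII. Summary

We have determined the optically allowed bound spectrum of the quasi-two-dimensional $X^-$ in the high-field limit, keeping every Landau level. It consists of one singlet and one triplet, with binding energies given by Eqs. (3) and (15), and it allows no shakeup emission. For the ideal layer we have also proved that the dark triplet is the only bound state in the lowest Landau level, and that the full Hamiltonian has exactly three bound families.

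The results are asymptotic in $\kappa$, and we have not estimated the field at which they set in. Dark families in wells of finite width are not classified. Oscillator strengths are not calculated, so "bright" here means allowed by the selection rules.
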